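\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\Bm}{\mathcal{B}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Jm}{\mathcal{J}}
\newcommand{\Lm}{\mathcal{L}}
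\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Vm}{\mathcal{V}}
\newcommand{\Ff}{\mathfrak{F}}

\begin{document}

\title{Every variety embeds into a spherical variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of W{\l}odarczyk, toric varieties serve as ambient spaces for exactly those normal varieties in which any two points have a common affine neighbourhood. We show that no hypothesis is needed if spherical varieties are used instead: there is an explicit sequence of spherical varieties $Z_n$ such that every separated scheme of finite type is a closed subscheme of $Z_n$ for large $n$. We also prove an equivariant version, which covers all actions of linear algebraic groups on normal varieties. A locally factorial spherical ambient space exists precisely for the divisorial varieties. On the other hand, we construct a smooth complete variety which does not embed into any smooth spherical variety.
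\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic zero. By a \emph{variety} we mean a separated scheme of finite type over $\K$, which may be reducible or non-reduced.

\begin{definition}
Let $G$ be a connected reductive group with Borel subgroup $B$. A normal irreducible $G$-variety is \emph{spherical} if it has a dense $B$-orbit.
\end{definition}

Projective spaces are ambient spaces only for quasi-projective varieties, and one would like to have ambient spaces with a combinatorial description for all varieties. The basic result is due to W{\l}odarczyk \cite{wlo}: a normal variety is a closed subvariety of a toric variety exactly when it has the \emph{$A_2$-property}, that is, when any two of its points lie in an affine open subset. Smooth and equivariant versions were obtained by Hausen \cite{hau}. The $A_2$-property already fails for Hironaka's smooth complete threefold. Without it, the known theorems give up the separatedness of the ambient space: normal varieties \cite{wlo} and divisorial varieties \cite{hau, bs} embed into toric \emph{pre}varieties.

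Spherical varieties are separated, have finitely many orbits, and are described by colored fans (see \cite{knop}). Huruguen \cite{hur} observed that they can fail to have the $A_2$-property, and Gagliardi \cite{gak} determined when this happens in terms of the colored fan. The basic example in both papers is an embedding of $\SL_3/\SL_2$. Our main result says that varieties of this kind contain all others.

For $n \ge 3$ take scalar variables $s_1, \dots, s_n$ and vector variables $t_{ij} \in \K^n$ for $i \ne j$. Let the torus $T \coloneqq (\K^*)^n$ act with weight $e_i$ on $s_i$ and with weight $(n+1)e_i - e_j$ on $t_{ij}$. We will see that the good quotient
\[
Z_n \coloneqq \{(s,t) : s \ne 0, \ t_{ij} \cdot t_{ji} = (s_is_j)^n \text{ for all } i<j\} /\!/ T
\]
exists and is a spherical embedding of $(\SL_n/\SL_{n-1})^{\binom n2}$.

\begin{theorem}\label{th:main}
Every variety admits a closed embedding into the spherical variety $Z_n$ for all sufficiently large $n$.
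\end{theorem}

In particular, every variety is a closed subvariety of a normal rational variety. The theorem holds over any noetherian ring (see Remark~\ref{rem:ring}). Since $Z_n$ has a normal equivariant completion by \cite[Theorem~3]{sum}, we obtain the following statement.

\begin{cor}
The complete varieties are exactly the closed subvarieties of complete spherical varieties.
\end{cor}

We call an action of a linear algebraic group $H$ on a variety $X$ \emph{locally linear} if $X$ is covered by $H^\circ$-stable open subsets which admit equivariant locally closed embeddings into projectivized $H^\circ$-modules. Sumihiro \cite[Theorem~1 and Lemma~8]{sum} has shown that every action on a normal variety is locally linear. Our second result replaces these local embeddings by a single global one.

\begin{theorem}\label{th:eq}
For an action of a linear algebraic group $H$ on a variety $X$, the following statements are equivalent.
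\begin{enumerate}[(i)]
\item The action is locally linear.
\item There are a homomorphism from $H$ to a reductive group $G$, a $G$-variety $Z$ which is spherical under $G^\circ$, and an $H$-equivariant closed embedding $X \hookrightarrow Z$.
\end{enumerate}
In particular, \textup{(ii)} holds whenever $X$ is normal. If $H$ is connected, then $G$ can be chosen connected.
\end{theorem}

Finally, we consider the singularities of the ambient space. A variety $X$ is \emph{divisorial} if it is covered by affine open subsets of the form $X_s$, where $s$ is a global section of a line bundle. Every smooth variety is divisorial.

\begin{theorem}\label{th:div}
A variety admits a closed embedding into a locally factorial spherical variety if and only if it is divisorial.
\end{theorem}

A smooth variety with the $A_2$-property embeds into a smooth toric variety (see \cite[Theorem~2]{hau}). The spherical analogue is false.

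\begin{theorem}\label{th:smooth}
There is a smooth complete irreducible variety $X$ with points $x_1 \ne x_2$ such that every morphism from $X$ to a smooth spherical variety, for any group $G$, identifies $x_1$ and $x_2$.
\end{theorem}

The idea behind Theorem~\ref{th:main} is that the separatedness of a union of two affine charts $U$ and $U'$ amounts to an identity $a_1b_1 + \dots + a_nb_n = 1$ on $U \cap U'$. Here the $a_k$ are functions on $U$, the $b_k$ are functions on $U'$, and all of them vanish outside $U \cap U'$. This identity is the equation of the spherical homogeneous space $\SL_n/\SL_{n-1}$. Imposing one such equation for each pair of charts cuts out a separated subvariety of a toric prevariety.

We construct the ambient spaces in Section~\ref{sec:amb} and homogeneous coordinates on arbitrary varieties in Section~\ref{sec:coord}. The embedding theorems are proved in Sections~\ref{sec:pf} and~\ref{sec:eq}. Sections~\ref{sec:ss} and~\ref{sec:ex} contain the proof of Theorem~\ref{th:smooth}, which uses the $A_2$-criterion of \cite{gak} and the classification of multiplicity-free spaces.

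\section{The ambient spaces}\label{sec:amb}

Let $S$ be a finitely generated $\Z^r$-graded $\K$-algebra, so that $T \coloneqq (\K^*)^r$ acts on $\overline Z \coloneqq \Spec S$. For homogeneous $f \in S$ we write $S_{(f)}$ for the degree zero part of $S_f$.

\begin{definition}
Two homogeneous elements $f, g \in S$ are \emph{linked} if there are finitely many $a_k \in S_{(f)} \cap gS_f$ and $b_k \in S_{(g)} \cap fS_g$ with $\sum a_kb_k = 1$ in $S_{fg}$.
\end{definition}

\begin{lemma}\label{le:glue}
Let $\Ff \subseteq S$ be a finite set of pairwise linked homogeneous elements. Then $\widehat Z \coloneqq \bigcup_{f \in \Ff} \overline Z_f$ has a good quotient $Z = \widehat Z /\!/ T$, which is separated. It is covered by the open subsets $Z_f \coloneqq \Spec S_{(f)}$, and the preimage of $Z_f$ is $\overline Z_f$.
\end{lemma}

\begin{proof}
Let $f, g \in \Ff$ be linked by $a_k$ and $b_k$. Then $\overline Z_{fg}$ is the locus in $\overline Z_f$ where some $a_k$ is nonzero. It is therefore the preimage of an open subset of $Z_f$, and this subset is $\Spec S_{(fg)}$ by the uniqueness of good quotients. The same holds with $f$ and $g$ exchanged. Hence the quotients $\overline Z_f \to Z_f$ glue to a good quotient onto a prevariety $Z$.

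Let $A$ be the image of $S_{(f)} \otimes S_{(g)} \to S_{(fg)}$, and let $h \in S_{(fg)}$. As $a_k \in gS_f$, we have $a_k^qh \in A$ for large $q$. The $a_k$ generate the unit ideal of $A$, and so do the $a_k^q$. It follows that $h \in A$. Thus $Z$ is separated.
\end{proof}

Now fix integers $r \ge 2$, $n \ge 3$, and $d \ge 1$. Let $S$ be the algebra generated by $s_1, \dots, s_r$ and the entries of vectors $t_{ij}$ of length $n$ for $i \ne j$, with degrees
\begin{equation}\label{eq:deg}
\deg s_i = e_i, \qquad \deg t_{ij} = (d+1)e_i - e_j
\end{equation}
and relations
\begin{equation}\label{eq:rel}
t_{ij} \cdot t_{ji} = (s_is_j)^d \qquad \text{for } i<j.
\end{equation}
The vectors $a_{ij} \coloneqq s_jt_{ij}/s_i^{d+1}$ have degree zero and satisfy $a_{ij} \cdot a_{ji} = 1$. Hence $s_1, \dots, s_r$ are pairwise linked.

\begin{definition}
We denote by $Z_{r,n,d}$ the variety obtained from Lemma~\ref{le:glue} for $\Ff = \{s_1, \dots, s_r\}$. In particular, we have $Z_n = Z_{n,n,n}$.
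\end{definition}

The group $G \coloneqq \prod_{i<j} \SL_n$ acts on $\overline Z$, where the factor with index $(i,j)$ acts on $t_{ij}$ by the standard representation and on $t_{ji}$ by its dual. This action commutes with $T$ and fixes the $s_i$, so it descends to $Z_{r,n,d}$.

\begin{prop}\label{prop:sph}
The variety $\overline Z$ is an irreducible locally factorial complete intersection, and $Z_{r,n,d}$ is a spherical embedding of $(\SL_n/\SL_{n-1})^{\binom r2}$.
\end{prop}

\begin{proof}
The map $s\colon \overline Z \to \K^r$ is a base change of a product of copies of the pairing $\K^n \times \K^n \to \K$. Hence it is flat, its fibers are products of quadrics of dimension $2n-1$, and it is smooth outside the loci $t_{ij} = t_{ji} = 0$. Thus $\overline Z$ is a complete intersection whose singular locus has codimension at least $2n-1 \ge 5$. It is therefore normal, and it is locally factorial by \cite[XI, Corollaire~3.14]{sga}. It is connected because the relations are homogeneous with respect to positive weights. In particular, $Z_{r,n,d}$ is normal and irreducible.

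The functions $s_i$ and $a_{ij}$ identify $\overline Z_{s_1 \cdots s_r}$ with the product of $T$ and $\binom r2$ copies of
\[
\{(a,b) \in \K^n \times \K^n : a \cdot b = 1\} = \SL_n/\SL_{n-1}.
\]
On this quadric the upper triangular matrices have the dense orbit $\{a_nb_1 \ne 0\}$.
\end{proof}

To obtain locally factorial varieties, we pass to an open subset where $T$ acts freely. The following test for separatedness will be used again in Section~\ref{sec:ex}.

\begin{lemma}\label{le:val}
Let $\widehat Y$ be a $T$-variety with regular functions $s_i$ and vectors of regular functions $t_{ij}$ of the degrees \eqref{eq:deg}. Assume that $\widehat Y$ is covered by the sets
\[
\widehat Y_i \coloneqq \{s_i \ne 0, \text{ and } t_{ij} \ne 0 \text{ for all } j \ne i\}.
\]
Then $\widehat Y$ is a locally trivial principal $T$-bundle over a prevariety $Y$. If $Y$ is not separated, there are indices $i \ne j$, a linear form $\lambda$ on $\Z^r$ with $\delta \coloneqq \lambda(e_i - e_j) > 0$, and a map $o$ from the homogeneous regular functions on $\widehat Y$ to $\Z \cup \{\infty\}$ such that
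\begin{enumerate}[(i)]
\item $o(hh') = o(h) + o(h')$, and $o(h + h') \ge \min(o(h), o(h'))$ if $\deg h = \deg h'$,
\item $o(h) \ge |\lambda(\deg h)|$,
\item $o(s_is_j) = \delta$ and $o(t_{ij} \cdot t_{ji}) \ge (d+2)\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $i$ the degrees \eqref{eq:deg} form a basis of $\Z^r$, which gives the first claim. If $Y$ is not separated, there are two different morphisms $\Spec \K[[\varpi]] \to Y$ which agree at the generic point. They lift to $\K[[\varpi]]$-points $z$ of some $\widehat Y_i$ and $z'$ of some $\widehat Y_j$, and we have $z' = \theta z$ with $\theta \in T(\K((\varpi)))$. The orders of the entries of $\theta$ define a linear form $\lambda \ne 0$ with $\ord h(z') = \ord h(z) + \lambda(\deg h)$. Then
\[
o(h) \coloneqq \ord h(z) + \ord h(z') = 2\ord h(z) + \lambda(\deg h)
\]
satisfies (i) and (ii).

The form $\lambda$ is nonnegative on the degrees of $s_i$ and all $t_{ik}$, and it is nonpositive on the degrees of $s_j$ and all $t_{jk}$. Hence $\lambda(e_j) \le 0 \le \lambda(e_i)$ and $(d+1)\lambda(e_j) \le \lambda(e_k) \le (d+1)\lambda(e_i)$ for all $k$. As $\lambda \ne 0$, we obtain $\delta > 0$ and $i \ne j$. Finally, we have $o(s_i) = \lambda(e_i)$ and $o(s_j) = -\lambda(e_j)$, while (i) and (ii) give $o(t_{ij} \cdot t_{ji}) \ge \lambda(\deg t_{ij}) - \lambda(\deg t_{ji}) = (d+2)\delta$.
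\end{proof}

\begin{prop}\label{prop:free}
Let $\widehat Z' \subseteq \overline Z$ be the union over all $i$ of the sets where $s_i \ne 0$ and $t_{ij} \ne 0$ for all $j \ne i$. Then $Z'_{r,n,d} \coloneqq \widehat Z'/T$ is a locally factorial spherical variety with a birational morphism to $Z_{r,n,d}$.
\end{prop}

\begin{proof}
If the quotient were not separated, then \eqref{eq:rel} and Lemma~\ref{le:val} would give $d\delta \ge (d+2)\delta$ with $\delta > 0$. The remaining statements follow from Proposition~\ref{prop:sph}, since $\widehat Z'$ is $G$-stable and $\overline Z_{s_1\cdots s_r} \subseteq \widehat Z' \subseteq \widehat Z$.
\end{proof}

\begin{example}
The variety $Z'_{2,3,1}$ is the embedding of $\SL_3/\SL_2$ given by the two overlapping colored cones pictured in the introduction of \cite{gak}. Quadrics as in \eqref{eq:rel} are known as the relations in the Cox rings of embeddings of $\SL_n/\SL_{n-1}$ (see \cite{gcox}).
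\end{example}

\section{Homogeneous coordinates}\label{sec:coord}

As in \cite{hau, bs}, we want to present a variety $X$ as a quotient of a quasi-affine scheme by a torus. In those papers this is done by means of line bundles, and on a normal variety one can use Weil divisors. Neither is available in general, so we use a variant of the extended Rees algebra.

Let a linear algebraic group $H$ act on $X$. For Theorems~\ref{th:main} and~\ref{th:div} only the trivial group is needed. A product of vector subspaces of an algebra always means the linear span of the products.

\begin{definition}
A \emph{chart} consists of an $H$-stable open subset $U \subseteq X$, an $H$-linearized line bundle $\Lm$ on $U$, and finite-dimensional $H$-submodules $V \subseteq W \subseteq \Gamma(U, \Lm)$ with the following properties: $V$ generates $\Lm$, and for every $v \in V$ the set $U_v$ is affine with coordinate ring generated by $W/v$.
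\end{definition}

\begin{example}\label{ex:chart}
If $H$ is trivial, every affine open subset $U$ carries a chart with $\Lm = \Om_U$ and $V = \K \cdot 1$. In general, let $U$ be equivariantly embedded into a projectivized $H$-module, with closure $\overline U$. For large $q$ we obtain a chart by taking $\Lm = \Om(q)$, for $W$ the restrictions of all forms of degree $q$, and for $V$ the restrictions of those which vanish on $\overline U \setminus U$.
\end{example}

\begin{lemma}\label{le:rees}
For every chart there is a $\Z$-graded quasi-coherent $H$-linearized $\Om_X$-algebra $\Am$ such that
\begin{enumerate}[(i)]
\item $\Am_0 = \Om_X$,
\item $\Am|_U = \bigoplus_{k \in \Z} \Lm^k$, and $W$ lifts to a submodule of $\Gamma(X, \Am_1)$,
\item for every $v \in V$ the locus $v \ne 0$ in $\Spec_X \Am$ is the preimage of $U_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota\colon U \to X$ be the inclusion. The kernel of $\Om_X \to \iota_*\Om_U$ is annihilated by a power of the ideal of $X \setminus U$. By the Artin-Rees lemma, some power $\Jm$ of this ideal meets the kernel trivially. We may thus regard $\Jm$ as a subsheaf of $\iota_*\Om_U$, and $\Om_X$ is a subalgebra of the graded algebra
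\[
\Bm \coloneqq \Big(\bigoplus_{k \in \Z} \iota_*\Lm^k\Big) \times \Om_X/\Jm,
\]
whose second factor is placed in degree zero. Let $\mathcal I \subseteq \iota_*\Lm^{-1}$ be the quasi-coherent subsheaf of all $\xi$ with $\xi W \subseteq \Jm$. We define $\Am \subseteq \Bm$ to be the $\Om_X$-subalgebra generated by $W \times 0$ and $\mathcal I \times 0$. All these choices are $H$-stable.

The $\Om_X$-algebra $\Am_0$ is generated by $\mathcal IW \times 0 \subseteq \Jm \times 0$, and $\Jm \times 0$ is the image of $\Jm \subseteq \Om_X$. This proves (i). Statement (ii) holds because $W$ generates $\Lm$, $\mathcal I|_U = \Lm^{-1}$, and $\Jm|_U = \Om_U$.

For (iii) let $X' \subseteq X$ be an affine open subset. We have
\[
\Gamma(X', \Am)_v \subseteq \Gamma(X', \Bm)_v = \Om(X' \cap U_v)[v^{\pm 1}].
\]
The left-hand side contains $v^{\pm1}$ and the images of $\Om(X')$ and $W/v$. As $X$ is separated, these images generate $\Om(X' \cap U_v)$. Hence the inclusion is an equality, and the locus $v \ne 0$ lies over $U_v$. Conversely, $v$ is invertible over $U_v$ by (ii).
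\end{proof}

Now take $r$ charts $(U_i, \Lm_i, V_i, W_i)$, not necessarily distinct, and any algebras $\Am^1, \dots, \Am^r$ with the properties in Lemma~\ref{le:rees}. Their tensor product $\Am$ over $\Om_X$ is $\Z^r$-graded with $\Am_0 = \Om_X$. We set
\[
\pi\colon \widehat X \coloneqq \Spec_X \Am \to X, \qquad R \coloneqq \Gamma(X, \Am).
\]
Then $\pi$ is surjective, $R$ is a rational $H$-module, and $V_i \subseteq W_i \subseteq R_{e_i}$. If $f$ is a product of elements of $V_i$, then $\widehat X_f$ is the preimage of the affine open subset $(U_i)_f$. As $\widehat X$ is quasi-compact and separated, we obtain
\begin{equation}\label{eq:loc}
R_f = \Gamma((U_i)_f, \Am), \qquad R_{(f)} = \Om((U_i)_f).
\end{equation}

\begin{prop}\label{prop:unity}
For $i \ne j$ and all sufficiently large $d$ we have
\[
V_i^d\, V_j^d \subseteq R_{(d+1)e_i - e_j}\, R_{(d+1)e_j - e_i}.
\]
\end{prop}

\begin{proof}
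Let $v \in V_i$ and $v' \in V_j$, and set $U \coloneqq (U_i)_v$ and $U' \coloneqq (U_j)_{v'}$. Consider the ideals
\[
\mathfrak a \coloneqq v'\,\Gamma(U, \Am_{-e_j}) \subseteq \Om(U), \qquad \mathfrak b \coloneqq v\,\Gamma(U', \Am_{-e_i}) \subseteq \Om(U').
\]
The sheaf $\Am_{-e_j}$ is globally generated on the affine set $U$, and $v'$ is invertible over $U'$. Hence $\mathfrak a$ generates the unit ideal of $\Om(U \cap U')$, and so does $\mathfrak b$. As $X$ is separated, we have $\Om(U \cap U') = \Om(U)\Om(U')$. It follows that $1 = \sum a_kb_k$ with $a_k \in \mathfrak a$ and $b_k \in \mathfrak b$.

By \eqref{eq:loc} we can write $a_k = v't_k/v^{c+1}$ and $b_k = vt'_k/(v')^{c+1}$ with $t_k \in R_{(c+1)e_i - e_j}$ and $t'_k \in R_{(c+1)e_j - e_i}$. Then $\sum t_kt'_k = (vv')^c$ holds in $R_{vv'}$. Replacing $(t_k, t'_k, c)$ by $(vt_k, v't'_k, c+1)$ sufficiently often, we achieve that it holds in $R$.

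Choose $c$ such that this works for all $v$ and $v'$ in fixed bases of $V_i$ and $V_j$. For large $d$, every monomial of degree $d$ in either basis is divisible by the $c$-th power of a basis element. Multiplying $t_k$ and $t'_k$ by the remaining factors proves the claim.
\end{proof}

\begin{remark}\label{rem:map}
Let $S$, $\Ff$, and $Z$ be as in Lemma~\ref{le:glue}, and let $\varphi\colon S \to R$ be a graded homomorphism. Assume that every $\varphi(f)$ with $f \in \Ff$ is a product of elements of some $V_i$, and that the sets $(U_i)_{\varphi(f)}$ cover $X$. Then $\varphi$ defines a $T$-equivariant morphism $\widehat X \to \widehat Z$, which descends to $X \to Z$. The preimage of $Z_f$ is $(U_i)_{\varphi(f)}$. Hence $X \to Z$ is a closed embedding if all the maps $S_{(f)} \to R_{(\varphi(f))}$ are surjective.
\end{remark}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:div}}\label{sec:pf}

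\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose an affine open cover $U_1, \dots, U_r$ of $X$ in which every member is listed at least twice. We apply Section~\ref{sec:coord} to charts with $V_i = \K \cdot 1$, and we write $s_i \in R_{e_i}$ for the generator of $V_i$. For large $d$, Proposition~\ref{prop:unity} provides vectors $t_{ij}$ with entries in $R$ which satisfy \eqref{eq:deg} and \eqref{eq:rel}. These conditions remain valid if we append entries of the correct degree to $t_{ij}$ and equally many zeros to $t_{ji}$.

Let $j \ne i$ with $U_j = U_i$. Then $s_j$ is a unit in $R_{s_i}$. Hence, for large $d$, each member of a finite system of generators of $\Om(U_i) = R_{(s_i)}$ has the form $s_jt/s_i^{d+1}$ with $t \in R_{(d+1)e_i - e_j}$. We append these elements $t$ to $t_{ij}$. After appending further zeros, all vectors have the same length $n \ge 3$.

We obtain a graded homomorphism $S \to R$ under which the entries of the $a_{ij}$ generate $\Om(U_i)$. By Remark~\ref{rem:map}, it defines a closed embedding $X \hookrightarrow Z_{r,n,d}$.

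It remains to see that the three parameters can be increased independently. We increase $n$ by appending zeros, and we increase $d$ by replacing every $t_{ij}$ by $s_it_{ij}$. Finally, $t_{ij}$ and $t_{ji}$ have their entries in $\Gamma(X, \Am^i \otimes \Am^j)$, and the conditions imposed on them only involve these two charts. Hence the same $n$ and $d$ work if we repeat the charts more often.
\end{proof}

\begin{remark}\label{rem:ring}
The scheme $Z_n$ is defined over $\Z$. Lemma~\ref{le:glue}, Section~\ref{sec:coord} for affine charts and trivial $H$, and the preceding proof remain valid if $\K$ is replaced by a noetherian ring $A$ and the $W_i$ by finitely generated $A$-modules. Thus every separated $A$-scheme of finite type is a closed subscheme of $Z_n \times \Spec A$ for large $n$. In particular, Theorem~\ref{th:main} holds in every characteristic.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:div}]
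In a locally factorial irreducible variety, the complement of a nonempty affine open subset is the support of a Cartier divisor. Hence such a variety and all its closed subvarieties are divisorial.

Conversely, let $X$ be divisorial. In the preceding proof we can take $U_i = X_{s_i}$ for a section $s_i$ of a line bundle $\Lm_i$ on $X$. After replacing $\Lm_i$ and $s_i$ by powers, we can use $\Am^i = \bigoplus_{k \in \Z} \Lm_i^k$. Then $\widehat X \to X$ is a principal $T$-bundle. For large $d$ and all $i \ne j$, we append to $t_{ij}$ elements $t$ such that the sections $t/s_i^{d+1}$ generate $\Lm_j^{-1}$ on $U_i$. Then $s_i$ and the vectors $t_{ij}$ have no zeros on $\pi^{-1}(U_i)$, so $\widehat X$ is mapped into $\widehat Z'$. Thus the closed embedding $X \to Z_{r,n,d}$ factors through the separated variety $Z'_{r,n,d}$ of Proposition~\ref{prop:free}, and $X \to Z'_{r,n,d}$ is a closed embedding.
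\end{proof}

\section{Equivariant embeddings}\label{sec:eq}

In the presence of a group, the scalars $s_i$ have to be replaced by vectors, and \eqref{eq:rel} becomes a matrix equation. For vector spaces $P$, $E$, $P'$ of positive dimensions $a$, $e$, $b$ we set
\[
Y(P,E,P') \coloneqq \{(p,t,u,p') : tu = p \otimes p'\} \subseteq P \times (P \otimes E^*) \times (E \otimes P') \times P'.
\]

\begin{lemma}\label{le:matrix}
If $e \ge ab + a + 1$, then $Y(P,E,P')$ is a spherical variety for the group $\GL(P) \times \GL(E) \times \GL(P')$.
\end{lemma}

\begin{proof}
We write $Y$ for this variety and regard $t$ and $u$ as matrices of sizes $a \times e$ and $e \times b$. The $ab$ equations have independent differentials wherever $t$ has rank $a$. The locus of smaller rank has codimension $e - a + 1 \ge ab + 2$ in the surrounding vector space. Hence $Y$ is a complete intersection which is regular in codimension one, so it is normal. Being a cone, it is irreducible.

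An element $(g,h,g')$ sends $(p,t,u,p')$ to $(gp, gth^{-1}, hu(g')^{\top}, g'p')$. We use the Borel subgroup where $g$ is lower triangular and $h$, $g'$ are upper triangular. By Gaussian elimination, a general point can be moved to the subvariety $t = (1_a \ \ 0)$. There the first $a$ rows of $u$ equal $p \otimes p'$, while $p$, $p'$, and the matrix $u_2$ of the other rows are arbitrary. We have $e - a \ge b$. Using $g = 1$, $h = \operatorname{diag}(1_a, h_2)$, and $g'$, we move a general $u_2$ to $(0 \ \ 1_b)^\top$. Finally, diagonal matrices $g$ and $g'$ together with $h = \operatorname{diag}(g, 1, (g')^{-1})$ preserve both normal forms and have a dense orbit on the pairs $(p,p')$.
\end{proof}

\begin{prop}\label{prop:red}
Let a connected reductive group $H$ act locally linearly on $X$. Then statement \textup{(ii)} of Theorem~\ref{th:eq} holds with $G$ a product of general linear groups.
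\end{prop}

\begin{proof}
By Example~\ref{ex:chart}, we can cover $X$ by $r \ge 2$ nonempty charts. Choose $d \ge 1$ as in Proposition~\ref{prop:unity}, and let $P_i$ be the dual of the $H$-module $V_i^d \subseteq R_{de_i}$.

Fix $i<j$. There are finite-dimensional submodules $M \subseteq R_{(d+1)e_i - e_j}$ and $M' \subseteq R_{(d+1)e_j - e_i}$ with $V_i^dV_j^d \subseteq MM'$. By complete reducibility, the multiplication $P_i^* \otimes P_j^* \to MM'$ lifts to an equivariant map $\beta\colon P_i^* \otimes P_j^* \to M \otimes M'$. Set $E_{ij} \coloneqq P_i \otimes M$. Evaluation and $\beta$ give equivariant maps
\[
P_i^* \otimes E_{ij} \to M, \qquad E_{ij}^* \otimes P_j^* = P_i^* \otimes M^* \otimes P_j^* \to M'.
\]
Contracting their tensor product over $E_{ij}$ returns $\beta$. Together with the inclusions $P_i^*, P_j^* \subseteq R$, they therefore define an $H$-equivariant morphism $\widehat X \to Y(P_i, E_{ij}, P_j)$. We add a trivial summand to $E_{ij}$ and extend both maps by zero, so that Lemma~\ref{le:matrix} applies.

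We obtain an $H$-equivariant morphism from $\widehat X$ to
\[
\overline Z = \Spec S \coloneqq \prod_i W_i^* \times \prod_{i<j} Y(P_i, E_{ij}, P_j).
\]
This variety is spherical for the product $G$ of the groups $\GL(W_i^*)$ and the groups in Lemma~\ref{le:matrix}, and $H$ acts on it through a homomorphism $H \to G$. We denote the coordinates on the factor with index $(i,j)$ by $(p_{ij}, t_{ij}, t_{ji}, p_{ji})$. For all $i \ne j$, we give degree $de_i$ to $p_{ij}$, degree $(d+1)e_i - e_j$ to $t_{ij}$, and degree $e_i$ to $W_i$. This grading of $S$ is $G$-invariant, and the homomorphism $\varphi\colon S \to R$ is graded.

Choose a basis of each $P_i^* = V_i^d$ consisting of products of elements of $V_i$. Let $\Ff_i \subseteq S$ be the set of products of one coordinate of each of the vectors $p_{ij}$ with $j \ne i$. Its elements have degree $qe_i$, where $q \coloneqq d(r-1)$. We claim that the elements of $\Ff \coloneqq \bigcup \Ff_i$ are pairwise linked. For $f, g \in \Ff_i$ this follows from $(g/f)(f/g) = 1$. Let $f \in \Ff_i$ and $g \in \Ff_j$ with $i \ne j$, and let $p$ and $p'$ be the coordinates of $p_{ij}$ and $p_{ji}$ which occur in $f$ and $g$. The $q$-th power of the corresponding entry of the matrix equation has the form
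\[
(pp')^q = \sum_k c_kc'_k, \qquad \deg c_k = q\deg t_{ij}, \quad \deg c'_k = q\deg t_{ji}.
\]
Then $a_k \coloneqq gc_k/(fp^q) \in S_f$ and $b_k \coloneqq fc'_k/(g(p')^q) \in S_g$ have degree zero and link $f$ and $g$.

The set $\widehat Z$ of Lemma~\ref{le:glue} is the union over all $i$ of the sets where $p_{ij} \ne 0$ for all $j \ne i$. It is $G$-stable, so $Z = \widehat Z /\!/ T$ is a spherical $G$-variety. Remark~\ref{rem:map} yields an $H$-equivariant morphism $X \to Z$. Let $f \in \Ff_i$, and let $v \in V_i$ be one of the $q$ factors of $\varphi(f)$. The ring $R_{(\varphi(f))}$ is generated by $W_i/v$ and $v^q/\varphi(f)$. These elements lie in $W_i^q/\varphi(f)$, and hence in the image of $S_{(f)}$. Thus $X \to Z$ is a closed embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eq}]
Statement (ii) implies (i) by Sumihiro's theorem for the action of $H^\circ$ on $Z$.

Assume (i), and let first $H$ be connected. Choose an embedding $H \subseteq \GL_N$. For an $H$-module $E$, the variety $\GL_N \times^H \PP(E)$ is smooth and quasi-projective, so it embeds equivariantly into a projectivized $\GL_N$-module by \cite[Theorem~1]{sum}. Hence, for the members $U$ of a cover as in (i), the varieties $\GL_N \times^H U$ exist and admit such embeddings. They glue to a scheme $\GL_N \times^H X$, which is separated because its pullback along $\GL_N \to \GL_N/H$ is $\GL_N \times X$. It contains $X$ as a closed $H$-stable subvariety, and we can apply Proposition~\ref{prop:red} to the action of $\GL_N$.

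For arbitrary $H$, we thus have an embedding $\psi\colon X \to Z$ which is equivariant for a homomorphism $H^\circ \to G$. Let $c$ be the index of $H^\circ$ in $H$. The $H^\circ$-equivariant maps $H \to Z$ form a variety isomorphic to $Z^c$, which is spherical under $G^c$. The group $H$ acts on it by right translation, through a homomorphism to the wreath product $G^c \rtimes \mathfrak S_c$. The map $x \mapsto (h \mapsto \psi(hx))$ is $H$-equivariant. It is a closed embedding because one of its components is $\psi$.
\end{proof}

\begin{cor}
Every normal separated algebraic space of finite type over $\K$ admits a closed embedding into the quotient of a spherical variety by a finite group of automorphisms.
\end{cor}

\begin{proof}
By \cite[Corollaire~16.6.2]{lmb}, such a space is the quotient of a normal variety $X$ by a finite group $H$. We apply Theorem~\ref{th:eq}. The induced map of algebraic spaces $X/H \to Z/H$ is a closed embedding since taking invariants is exact.
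\end{proof}

\section{Orbits in smooth spherical varieties}\label{sec:ss}

In this section, $Z$ is a smooth spherical $G$-variety. As in \cite{gak}, we write $\Mm$ for its weight lattice, $\Nm_\Q$ for the dual of $\Mm_\Q$, $\Vm \subseteq \Nm_\Q$ for the cone of invariant valuations, $\Delta$ for the set of $B$-stable prime divisors, and $\rho\colon \Delta \to \Nm_\Q$ for the natural map. For $\chi \in \Mm_\Q$ and $a \in \Q^\Delta$ we set
\[
\dv \chi \coloneqq \sum_{D \in \Delta} \langle \rho(D), \chi \rangle D, \qquad \rho(a) \coloneqq \sum_{D \in \Delta} a_D\rho(D).
\]
For the closure $Y$ of a $G$-orbit, $I_Y \subseteq \Delta$ denotes the set of divisors containing $Y$.

Let $\Psi \subseteq \Mm$ be the set of spherical roots, so that $\Vm$ is given by $\langle \cdot, \gamma \rangle \le 0$ for $\gamma \in \Psi$. Each $\gamma \in \Psi$ is a linear combination of simple roots of $G$. A simple root \emph{moves} $D \in \Delta$ if the corresponding minimal parabolic subgroup does not stabilize $D$. We say that $\gamma$ \emph{moves} $D$ if some simple root occurring in $\gamma$ does. We set
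\begin{align*}
|\gamma| &\coloneqq \{D \in \Delta : \langle \rho(D), \gamma \rangle \ne 0 \text{ or $\gamma$ moves $D$}\},\\
\Psi_Y &\coloneqq \{\gamma \in \Psi : \text{$\gamma$ moves no divisor outside $I_Y$}\}.
\end{align*}

\begin{remark}\label{rem:facts}
We will use the following known results.
\begin{enumerate}[(i)]
\item A spherical root moves at most four divisors. Indeed, by \cite[Table~1]{was} at most two of the simple roots occurring in it move any divisor, and a simple root moves at most two (see \cite[Section~3.2]{los}).
\item For every orbit closure $Y$ there is $a \in \Q^\Delta_{\ge 0}$ with support $I_Y$ and $\rho(a) \in \Vm$. If $a, b \in \Q^\Delta_{\ge0}$ are supported in $I_Y$ and $I_{Y'}$ respectively and $\rho(a) = \rho(b) \in \Vm$, then $a = b$. This restates the axioms of a colored fan \cite[Theorem~3.3]{knop}, since the $\rho(D)$ with $D \in I_Y$ are linearly independent for smooth $Z$, and $G$-stable divisors are determined by their rays (see \cite[Section~2]{gak}).
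\item Let $J \subseteq \Delta$, and let $P_u \rtimes L$ be the common stabilizer of the divisors in $J$, with its standard Levi decomposition. The complement of these divisors is isomorphic to $P_u \times Z_J$ for a closed $L$-stable subvariety $Z_J$ of the complement. The $L$-variety $Z_J$ is smooth and spherical with weight lattice $\Mm$. Its $(B \cap L)$-stable prime divisors are the $D \cap Z_J$ for $D \notin J$. They have the same images under $\rho$ and are moved by the same simple roots of $L$ as the divisors $D$. The spherical roots of $Z_J$ are those $\gamma \in \Psi$ which move no divisor in $J$. See \cite[Proposition~3.5.1 and Lemma~3.5.5]{los}. The statement on spherical roots is given there for quasi-projective varieties, but it only depends on the open orbit.
\item For $J = \Delta \setminus I_Y$, the variety $Z_J$ is affine, and $Y \cap Z_J$ is a single $(B \cap L)$-orbit (see \cite[Theorem~2.1]{knop}).
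\end{enumerate}
\end{remark}

The next lemma extracts what we need from the local structure of $Z$. The reduction to multiplicity-free spaces in its proof is the one behind the smoothness criterion of Camus and Gagliardi (see \cite{gsm}).

\begin{lemma}\label{le:local}
There is an integer $w \ge 3$, independent of $G$ and $Z$, with the following property. For every orbit closure $Y \subseteq Z$ there are integers $c(E,D) \ge 0$ for $E, D \in I_Y$ and a partition of $I_Y$ into \emph{blocks} such that the following statements hold.
\begin{enumerate}[(i)]
\item For $E \in I_Y$ and $\gamma \in \Psi_Y$ we have $\sum_{D \in I_Y} c(E,D)\langle \rho(D), \gamma \rangle = 0$.
\item For $D \in I_Y$ there is $\chi_D \in \cone(\Psi_Y)$ such that the part of $\dv \chi_D$ supported in $I_Y$ is $\sum_E c(E,D)E - D$.
\item For $\gamma \in \Psi_Y$ the set $|\gamma| \cap I_Y$ is contained in one block.
\item If $D_1, \dots, D_q$ lie in one block and $Y_1, \dots, Y_q$ are orbit closures containing $Y$ such that $Y_i \subseteq D_j$ holds exactly for $i \ne j$, then $q \le w$.
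\end{enumerate}
\end{lemma}

\begin{proof}
Let $J \coloneqq \Delta \setminus I_Y$. The smooth affine $L$-variety $Z_J$ has the spherical roots $\Psi_Y$. On its closed orbit $A \coloneqq Y \cap Z_J$, every nonzero $(B \cap L)$-semi-invariant regular function is a unit, and is therefore $L$-semi-invariant. Hence the derived group $L'$ acts trivially on $A$, and $A = L/K$ is a torus. By Luna's slice theorem, we have $Z_J \cong L \times^K N$ for a $K$-module $N$. After replacing $L$ by a finite cover which is the product of $L'$ and a torus, every $K$-module extends to $L$. Thus
\[
Z_J \cong A \times N
\]
for a spherical $L$-module $N$. Let $N = \bigoplus_\mu N_\mu$ be its decomposition into simple modules.

The translations of $A$ and the scalings of the $N_\mu$ form a torus which commutes with $L$. It stabilizes each of the finitely many $(B \cap L)$-stable prime divisors. It also multiplies each $(B \cap L)$-semi-invariant rational function by scalars, so it fixes every $L$-invariant valuation. We may therefore replace $L$ by the product $\widetilde L$ of $L'$ and this torus without changing these divisors or the valuation cone. In particular, each $D \in I_Y$ is defined on $Z_J$ by an irreducible polynomial $f_D$ on $N$ which is homogeneous with respect to every $N_\mu$.

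The highest weight vector of $N_\mu^*$ defines a divisor $E_\mu \in I_Y$. Let $c(E_\mu, D)$ be the degree of $f_D$ with respect to $N_\mu$, and set $c(E,D) \coloneqq 0$ for all other $E$. The order of vanishing along $N_\mu = 0$ and the negative of the degree in $N_\mu$ are invariant valuations. They are given by $\pm\sum_D c(E_\mu,D)\rho(D)$, which proves (i). An invariant valuation $\nu$ is constant on $N_\mu^* \setminus \{0\}$, hence $\nu(f_D) \ge \sum_E c(E,D)\nu(f_E)$. Thus the weight $\chi_D$ of $\prod_E f_E^{c(E,D)}/f_D$ is nonpositive on the valuation cone of $Z_J$, which proves (ii).

Up to a subgroup acting trivially and a finite cover, the $\widetilde L$-module $N$ is an external direct sum of indecomposable saturated multiplicity-free spaces (see \cite[Section~5]{knmf}). Each $f_D$ is a polynomial on one of these factors, and this defines the blocks. The valuation cone of a product is the product of the valuation cones. Hence every $\gamma \in \Psi_Y$ is a spherical root of one factor. It pairs trivially with the divisors from the other factors and does not move them. This proves (iii).

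In the situation of (iv), let $N'$ be the factor belonging to the block, and let $O_i$ be the closure of the image of $\widetilde L \cdot (Y_i \cap Z_J)$ in $N'$. Then $O_i$ is an orbit closure on which $f_{D_j}$ vanishes exactly for $j \ne i$. Hence there are no inclusions among $O_1, \dots, O_q$. Moreover, $q$ is at most the size of the block, which is the rank of $N'$.

By the classification of Kac, Benson-Ratcliff, and Leahy (see the list in \cite[Section~5]{knmf}), the rank of $N'$ is bounded by an absolute constant except in seven series. These are $\K^p \otimes \K^{p'}$ under $\GL_p \times \GL_{p'}$, the modules $S^2\K^p$ and $\Lambda^2\K^p$ under $\GL_p$, and the direct sums of the first or the third with $\K^p$ or $(\K^p)^*$. In the first three series, the orbits are given by the rank of a matrix, and their closures form a chain. In the other four, a point is a pair $(\xi, x)$, where $\xi$ is a matrix with image in $\K^p$. Its orbit is determined by the rank of $\xi$ and by which of three cases occurs: $x = 0$; $x \ne 0$ lies in (respectively, annihilates) the image of $\xi$; or neither. For each case the orbit closures form a chain. Hence $q \le 3$ in all seven series, which proves (iv).
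\end{proof}

From now on, we set $m \coloneqq 2w + 2$.

\begin{prop}\label{prop:obs}
Let $Y_1, \dots, Y_m \subseteq Z$ be orbit closures, and set $\Delta_k \coloneqq \Delta \setminus I_{Y_k}$. Assume that
\begin{enumerate}[(a)]
\item every divisor which lies in two of the sets $\Delta_k$ lies in all of them,
\item for $k \ne l$ there is an orbit closure $Y_{kl} \supseteq Y_k \cup Y_l$ which is contained in every $D \in \Delta_j \setminus \Delta_k$ for every $j \ne k, l$.
\end{enumerate}
Then the colored cones of $Y_1$ and $Y_2$ intersect in a common face.
\end{prop}

\begin{proof}
It suffices to find $\chi \in \Mm_\Q$ such that the coefficients of $\dv \chi$ are positive on $\Delta_2 \setminus \Delta_1$, negative on $\Delta_1 \setminus \Delta_2$, and zero outside $\Delta_1 \cup \Delta_2$. Indeed, then $\chi$ separates the two cones and cuts out the face given by $I_{Y_1} \cap I_{Y_2}$ on both. Neither this claim nor the assumptions change if we pass to $Z_J$ for $J = \bigcap_k \Delta_k$ and intersect all orbit closures with $Z_J$. We may therefore assume that the $\Delta_k$ are pairwise disjoint.

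Consider the equivalence relation on $\Delta$ generated by lying in a common set $|\gamma|$ with $\gamma \in \Psi$. We first show that every equivalence class $\Cm$ is disjoint from some $\Delta_l$. Define the \emph{width} of a subset of $\Delta$ to be the number of indices $l$ such that it meets $\Delta_l$. Every block of $Y_k$ has width at most $w$. To see this, choose one of its elements $D_l$ in each $\Delta_l$ it meets, and apply Lemma~\ref{le:local}(iv) to the $D_l$ and the $Y_{kl}$. Since $m > 4$, Remark~\ref{rem:facts}(i) shows that every $\gamma \in \Psi$ lies in some $\Psi_{Y_k}$. Hence $|\gamma|$ has width at most $w+1$ by Lemma~\ref{le:local}(iii).

We build up $\Cm$ from one of its elements by successively adding sets $|\gamma|$ which meet the set obtained so far. If that set has width at most $w$, then the next one has width at most $2w+1 < m$, so it is disjoint from some $\Delta_l$. Then all the roots used so far lie in $\Psi_{Y_l}$. By Lemma~\ref{le:local}(iii), the new set lies in one block of $Y_l$, and its width is again at most $w$. By induction, $\Cm$ has width at most $w$.

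For each class $\Cm$ fix $l$ with $\Cm \subseteq I_{Y_l}$, and let $c(E,D)$ for $E, D \in \Cm$ be the integers provided by Lemma~\ref{le:local} for $Y_l$. For $E$ and $D$ in different classes, we set $c(E,D) \coloneqq 0$. Every $\gamma \in \Psi$ for which $|\gamma|$ meets $\Cm$ satisfies $|\gamma| \subseteq \Cm$ and lies in $\Psi_{Y_l}$. Hence Lemma~\ref{le:local}(i) gives
\begin{equation}\label{eq:orth}
\sum_{D \in \Delta} c(E,D)\langle \rho(D), \gamma \rangle = 0 \qquad \text{for all } E \in \Delta, \ \gamma \in \Psi.
\end{equation}
For $D \in \Cm$, we omit from $\chi_D$ all roots $\gamma$ for which $|\gamma|$ does not meet $\Cm$. We obtain $\chi'_D \in \cone(\Psi)$ with
\begin{equation}\label{eq:div}
\dv \chi'_D = \sum_{E \in \Delta} c(E,D)E - D.
\end{equation}
Now $\chi'_D$ is nonpositive on the element $\rho(a) \in \Vm$ with support $I_{Y_k}$ from Remark~\ref{rem:facts}(ii). For every $k$, this shows that
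\begin{equation}\label{eq:supp}
D \in \Delta_k \text{ and } c(E,D) > 0 \quad \text{imply} \quad E \in \Delta_k.
\end{equation}

Suppose that the required $\chi$ does not exist. By Motzkin's transposition theorem, there is $\lambda \in \Q^\Delta$ with $\rho(\lambda) = 0$ which is nonnegative on $\Delta_1$, nonpositive on $\Delta_2$, and not identically zero on $\Delta_1 \cup \Delta_2$. From \eqref{eq:div} we obtain $\lambda_D = \sum_E c(E,D)\lambda_E$. Hence $\lambda = b - a$, where
\[
a_D \coloneqq \sum_E c(E,D)\max(0, -\lambda_E), \qquad b_D \coloneqq \sum_E c(E,D)\max(0, \lambda_E).
\]
By \eqref{eq:supp}, the vector $a$ vanishes on $\Delta_1$, and $b$ vanishes on $\Delta_2$. By \eqref{eq:orth}, the element $\rho(a) = \rho(b)$ is orthogonal to $\Psi$, so it lies in $\Vm$. Now Remark~\ref{rem:facts}(ii) gives $a = b$, which contradicts $\lambda \ne 0$.
\end{proof}

\section{Proof of Theorem~\ref{th:smooth}}\label{sec:ex}

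We perturb the equations of $Z'_{m,3,1}$ in order to obtain a smooth variety. Like the Danielewski surfaces, it will be a separated bundle of affine spaces over a non-separated base.

Consider the affine space with coordinates $s_1, \dots, s_m$ and $t_{ij} \in \K^3$ for $i \ne j$, graded by \eqref{eq:deg} with $r = m$ and $d = 1$. Let $y_{kk} \coloneqq s_k$, and for $l \ne k$ let $y_{kl}$ be the first entry of $t_{kl}$. Then $\deg y_{kl} = 2e_k - e_l$ for all $k$ and $l$. Let $\Omega$ be the union of the open subsets $\Omega_k \coloneqq \{y_{k1} \cdots y_{km} \ne 0\}$.

For every pair $i<j$ and every map $\phi\colon \{1, \dots, m\} \to \{i,j\}$, we introduce $m$ new variables $z_{ij\phi k}$ and the equation
\begin{equation}\label{eq:pert}
s_is_j = t_{ij} \cdot t_{ji} + \sum_{k=1}^m y_{k\phi(k)}^3\, z_{ij\phi k}.
\end{equation}
The degrees of the new variables are chosen to make it homogeneous. Let $\widehat X$ be the variety of solutions $(s,t,z)$ with $(s,t) \in \Omega$. Over $\Omega_k$ we can solve the equations for the variables $z_{ij\phi k}$. Hence $\widehat X \to \Omega$ is a locally trivial bundle of affine spaces, and $X^\circ \coloneqq \widehat X/T$ is a smooth irreducible prevariety.

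\begin{lemma}
The prevariety $X^\circ$ is separated.
\end{lemma}

\begin{proof}
Otherwise, take $i$, $j$, $\lambda$, $\delta$, and $o$ from Lemma~\ref{le:val}. For every $k$ we have $\deg y_{kj} - \deg y_{ki} = e_i - e_j$, so there is $\phi(k) \in \{i,j\}$ with $|\lambda(\deg y_{k\phi(k)})| \ge \delta/2$. In the equation \eqref{eq:pert} for $\{i,j\}$ and this $\phi$, the value of $o$ is $\delta$ on the left-hand side and at least $3\delta/2$ on the right-hand side. This contradicts $\delta > 0$.
\end{proof}

Let $\widehat x_k \in \widehat X$ be the point where $y_{k1} = \dots = y_{km} = 1$ and all other coordinates vanish. For $k \ne l$ let $Q_{kl}$ be the set of solutions of \eqref{eq:pert} where only $s_k$, $s_l$, and the vectors $t_{kj}$, $t_{lj}$ may be nonzero. It is the normal irreducible quadric $s_ks_l = t_{kl} \cdot t_{lk}$, and it contains $\widehat x_k$ and $\widehat x_l$. We denote the images of $\widehat x_k$ and $Q_{kl} \cap \widehat X$ in $X^\circ$ by $x_k$ and $C_{kl}$. The points $x_k$ are pairwise distinct, and the $C_{kl}$ are irreducible.

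\begin{lemma}\label{le:ex}
The following statements hold on $X^\circ$.
\begin{enumerate}[(i)]
\item An effective divisor which avoids two of the points $x_k$ avoids all of them.
\item For distinct $j$, $k$, $l$, an effective divisor which avoids $x_j$ and contains $x_k$ contains $C_{kl}$.
\item A rational function which is regular at $x_1$ and $x_2$ has the same value at both points.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of $\widehat X$ over $\Omega_1$ is the product of a torus and an affine space. Its complement is the union of the principal prime divisors $y_{1l} = 0$. Hence $\widehat X$ has trivial class group and only constant units. The preimage of an effective divisor on $X^\circ$ is thus defined by a regular function $h$. This function is unique up to a scalar, and therefore homogeneous.

The complement of $\widehat X$ in $Q_{kl}$ is the union of the sets $y_{ki} = y_{lj} = 0$, which have codimension two in $Q_{kl}$. Hence $h$ restricts to a homogeneous polynomial on $Q_{kl}$. The entries of the degree of each coordinate on $Q_{kl}$ add up to $1$. So if $\deg h = 0$, then $h$ is constant on every $Q_{kl}$ and has the same value at all the points $\widehat x_k$.

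If $h(\widehat x_k) \ne 0$, then the restriction of $h$ to $Q_{kl}$ contains a monomial in $y_{k1}, \dots, y_{km}$. Thus either $\deg h = 0$, or the $k$-th entry of $\deg h$ is positive and all its other entries are nonpositive. If this holds for two indices $k$, then $\deg h = 0$, which proves (i). In the situation of (ii), the $j$-th entry of $\deg h$ is positive. No coordinate on $Q_{kl}$ has a degree with this property, so $h$ vanishes on $Q_{kl}$.

For (iii), we may add a constant and assume that the function vanishes neither at $x_1$ nor at $x_2$. Its pullback is then a quotient $h/h'$ of homogeneous regular functions without zeros at $\widehat x_1$ and $\widehat x_2$. Both have degree zero, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
By the theorems of Nagata and Hironaka, $X^\circ$ is an open subvariety of a smooth complete irreducible variety $X$. It suffices to show that every morphism $\psi$ from $X^\circ$ to a smooth spherical $G$-variety $Z$ satisfies $\psi(x_1) = \psi(x_2)$.

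Let $Y_k$ and $Y_{kl}$ be the closures of $G \cdot \psi(x_k)$ and $G \cdot \psi(C_{kl})$. They are irreducible and $G$-stable, hence orbit closures. Let $D \in \Delta$, and let $g \in G$ be general. Then $gD$ contains $\psi(x_k)$ exactly when $D \supseteq Y_k$, and it contains $\psi(C_{kl})$ exactly when $D \supseteq Y_{kl}$. If $D$ fails to contain some $Y_j$, then $\psi^*(gD)$ is an effective divisor on $X^\circ$. Statements (i) and (ii) of Lemma~\ref{le:ex} for this divisor give the assumptions (a) and (b) of Proposition~\ref{prop:obs}.

Hence the colored cones of $Y_1$ and $Y_2$ intersect in a common face, and so do any two of their faces. By \cite[Theorem~1.4]{gak}, a spherical variety whose colored cones pairwise intersect in common faces has the $A_2$-property. We apply this to the open subvariety of $Z$ consisting of the orbits whose closure contains $Y_1$ or $Y_2$, and we find an affine open neighbourhood $U$ of $\psi(x_1)$ and $\psi(x_2)$. By Lemma~\ref{le:ex}(iii), every regular function on $U$ has the same value at these two points. Therefore $\psi(x_1) = \psi(x_2)$.
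\end{proof}

\end{document}
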